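\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\text{\textsf{co}-}\mathsf{NP}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Csp}{CSP}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Tropically convex constraint satisfaction without games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subset of $\Q^n$ is \emph{tropically convex} if it is closed under
componentwise maximum and under adding a constant to all coordinates.
Bodirsky and Mamino proved that the constraint satisfaction problem for
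tropically convex semilinear relations is in $\NP\cap\coNP$. Their proof
combines a syntactic normal form, a duality derived from stochastic games,
and a calculus of infinitesimals. We give a short proof that uses none of
these. The certificate of unsatisfiability is an extremal point of a finite
grid, and the only outside ingredient is textbook linear programming. The
argument works directly with arbitrary tropically convex relations in
disjunctive normal form, with strict and non-strict inequalities mixed. We
also obtain the duality itself in a few lines, from one monotone iteration.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Call a subset of $\Q^n$ a \emph{cell} if it is given by finitely many
inequalities $a^\top x\le b$ or $a^\top x<b$ with rational coefficients. A
relation is \emph{semilinear} if it is a finite union of cells. By a
\emph{disjunctive normal form} (\textsc{dnf}) of the relation we mean a list
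of such cells, with the coefficients written in binary. A relation $R$ is
\emph{tropically convex} if
\[
  x,y\in R,\ c\in\Q \quad\Longrightarrow\quad
  \max(x,y)\in R \ \text{ and }\ x+c\one\in R ,
\]
where $\one=(1,\dots,1)$. Maxima and inequalities between vectors are always
taken componentwise. This article is about the following problem.

\medskip
\noindent\textbf{Tropically convex CSP}\\
INSTANCE: tropically convex semilinear sets $R_1,\dots,R_m\subseteq\Q^n$ in
\textsc{dnf}, with $m,n\ge1$\\
QUESTION: is $R_1\cap\dots\cap R_m$ non-empty?
\medskip

For a structure $\Gamma$ with domain $\Q$ and finitely many relations,
$\Csp(\Gamma)$ is the satisfiability problem for conjunctions of atomic
formulas over $\Gamma$. If the relations of $\Gamma$ are semilinear and
tropically convex, then so is the subset of $\Q^n$ defined by any atomic
formula. Fixing a \textsc{dnf} for each relation therefore makes
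$\Csp(\Gamma)$ a special case of the problem above. The central example is
the structure $\Gamma_t$ of~\cite{BM}, whose five relations are
\[
  x<y,\qquad x\le y+1,\qquad x\le y-1,\qquad x\le\frac{y+z}2,\qquad
  x\le\max(y,z).
\]
Another special case is the max-atoms problem~\cite{BNR}, with constraints
$x\le\max(y,z)+c$, which is polynomial-time equivalent to solving mean payoff
games~\cite{MSS}.

Bodirsky and Mamino~\cite{BM} showed that $\Csp(\Gamma)$ is in
$\NP\cap\coNP$ for all such $\Gamma$. Their proof has three stages. The first
uses definable choice and Laurent series to show that every tropically convex
semilinear relation is primitive positive definable in $\Gamma_t$. The second
is a duality for systems of max, min, and average inequalities, which extends
one of Grigoriev and Podolskii~\cite{GP}. It rests on optimal stationary
strategies in stochastic games and on the power series expansion of the
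discounted value. The third handles mixtures of strict and non-strict
inequalities by means of an infinitesimal.

There is a known alternative to the second stage. Dualities of this kind
follow from Nussbaum's non-linear Collatz--Wielandt theorem~\cite{Nus}; see
Akian, Gaubert, and Guterman~\cite{AGG} and Allamigeon, Gaubert, Katz, and
Skomra~\cite{AGKS1}. Gaubert and Sergeev~\cite{GS} used the same theorem to
separate several closed tropical cones with trivial intersection. These
results do not by themselves provide short certificates for general
semilinear relations, which need not be closed. For tropical polyhedra with
mixed inequalities, a class that does not include averages, a reduction to
mean payoff games is given in~\cite{AFGKL}, again through infinitesimals.
Very recent preprints, based on work of OpenAI, give polynomial-time
algorithms for mean payoff games and for $\ell_\infty$-contractions; see
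\cite{Com,Fea}. Those algorithms are far more involved than anything below.
We do not use them, and we do not address membership in $\mathsf P$.

\section{Results}
\noindent
We prove that the tropically convex CSP is in $\NP\cap\coNP$
(Section~\ref{sec:csp}), without any of the three stages. This gives the main
theorem of~\cite{BM} for every finite language. It also covers relations that
are part of the input. In~\cite{BM} these have to be presented in a Horn
normal form, whose clauses are particular \textsc{dnf}s, while here any
\textsc{dnf} is allowed.

The idea is as follows. A point $y$ divides $\Q^n$ into $n$ \emph{sectors},
according to which coordinate of $x-y$ is largest. If each sector misses one
of the constraints, then there is clearly no solution. We first shrink the
constraints to finite unions of polytopes, in a way that preserves
satisfiability. Then we lower the coordinates of $y$ along a finite grid, as
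far as we can while keeping the sector of each lowered coordinate disjoint
from some constraint. If $y$ reaches the bottom of the grid, it certifies
unsatisfiability. If it does not, then it is so close to being a solution
that an exact solution exists.

The duality of~\cite{BM} is not needed for this. Since it is a principal
result of that paper in its own right, we give it a short independent proof
(Section~\ref{sec:duality}). The syntactic characterizations in~\cite{BM},
and its results on max-closed relations that are not translation invariant,
are neither used nor reproved.

Several ingredients are known. Sectors, and the fact that a point lies in the
tropical hull of a set when all its sectors meet the set, go back to Develin
and Sturmfels~\cite{DS} and Joswig~\cite{Jos}. The closest earlier result is
the separation theorem of~\cite{GS}, of which Lemma~\ref{lem:grid} can be
seen as a discrete and effective counterpart. Taking an extremal point is the
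usual way to prove Tarski's fixed point theorem, and stochastic games are
reduced to that theorem on a fine grid in~\cite{EPRY}. Bounds on the size of
solutions, and on the gap between approximate and exact solutions, are used
for related problems in~\cite{BNR,AGKS2}. The iteration in
Section~\ref{sec:duality} is the truncated value iteration familiar from
energy games~\cite{BCDGR}, with a vanishing perturbation added. Our
contribution is to combine these ideas into a proof that needs no normal
form, no games, and no spectral theory.

\section{An Iterative Proof of the Duality}
\label{sec:duality}
\noindent
Let $o=(o_1,\dots,o_n)$, where each $o_i(x_1,\dots,x_n)$ is one of
\[
  \max_{1\le l\le h}(x_{j_l}+c_l),\qquad
  \min_{1\le l\le h}(x_{j_l}+c_l),\qquad
  \frac{\alpha_1x_{j_1}+\dots+\alpha_hx_{j_h}}{\alpha_1+\dots+\alpha_h}+c,
\]
with $h\ge1$, rational $c,c_l$, and positive rational $\alpha_l$. These
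formulas define a map from $(\R\cup\{+\infty\})^n$ to itself that preserves
$\Q^n$. It is monotone, it satisfies $o(x+c\one)=o(x)+c\one$, and it commutes
with limits of non-decreasing sequences.

\begin{theorem}[{\cite[Theorem~4.1]{BM}}]\label{thm:duality}
Exactly one of the following holds.
\begin{itemize}
\item[(P)] Some $x\in\Q^n$ satisfies $x_i<o_i(x)$ for all $i$.
\item[(D)] Some $y\in(\Q\cup\{+\infty\})^n$ with at least one finite
coordinate satisfies $y\ge o(y)$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $x$ and $y$ witness (P) and (D). Among the indices with $y_i$
finite, choose one maximizing $c=x_i-y_i$. Then $x\le y+c\one$, and we get
the contradiction
\[
  x_i<o_i(x)\le o_i(y)+c\le y_i+c=x_i .
\]

To see that one of the two holds, define rational vectors by
\[
  y^0=0,\qquad y^{r}=\max\Bigl(0,\ o(y^{r-1})-\tfrac1r\one\Bigr)
  \quad\text{for } r\ge1 .
\]
The sequence is non-decreasing, by induction, because $o$ is monotone and
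$-1/r$ increases. If all coordinates of some $y^r$ are positive, then
\[
  y^r=o(y^{r-1})-\tfrac1r\one\le o(y^r)-\tfrac1r\one ,
\]
so (P) holds. Otherwise some coordinate stays $0$ forever. The limit
$y\in[0,+\infty]^n$ then has a finite coordinate, and letting $r\to\infty$ in
$y^r\ge o(y^{r-1})-\frac1r\one$ gives $y\ge o(y)$.

It remains to make $y$ rational. Keep its infinite coordinates, and replace
each minimum in $o$ by a term that attains it at $y$. What is left of
$y\ge o(y)$ is a finite system of rational linear inequalities in the finite
coordinates. It has a real solution, hence a rational one, and this
witnesses~(D).
\end{proof}

\section{Short Certificates for Tropically Convex CSPs}
\label{sec:csp}
\noindent
The goal of this section is the following result, which contains
\cite[Theorem~5.1]{BM}.

\begin{theorem}\label{thm:csp}
The tropically convex CSP is in $\NP\cap\coNP$. In particular,
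$\Csp(\Gamma)\in\NP\cap\coNP$ for every structure $\Gamma$ on $\Q$ with
finitely many relations, all semilinear and tropically convex, such as
$\Gamma_t$.
\end{theorem}

In the first statement, tropical convexity is a promise on the input. It is
used only to show that certificates exist: the two verifiers that we
construct never accept a false claim, whatever the \textsc{dnf}s. In the
second statement the promise holds automatically. As observed in~\cite{BM},
constraints $x_i=c$ can be allowed too. One takes a single new variable $z$
and replaces them by $x_i=z+c$, since any solution can be translated to one
with $z=0$.

We rely on two standard properties of linear programming; see
\cite[Theorem~13.4 and Corollary~10.2b]{Sch}. Linear programs have rational
data and non-strict inequalities, and \emph{size} means length in binary.

\begin{fact}\label{fact:lp}
\leavevmode
\begin{enumerate}
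\item Feasibility of linear programs is decidable in polynomial
time~\cite{Kha}.
\item There is a polynomial $p$ such that every linear program of size at
most $\ell$ with a finite optimum has an optimal solution whose coordinates
are fractions with numerators and denominators of absolute value at most
$2^{p(\ell)}$.
\end{enumerate}
\end{fact}

Fix an instance $R_1,\dots,R_m\subseteq\Q^n$ of size $s$. Given an integer
$B\ge1$, turn each cell of the input into a polytope by replacing every
strict inequality $a^\top x<b$ with $a^\top x+1/B\le b$ and adding the bounds
$-B\le x_k\le B$ for all $k$. Let $K_j$ be the union of the polytopes
obtained from the cells of $R_j$. Thus
\[
  K_j\subseteq R_j\cap[-B,B]^n .
\]
The sets $K_j$ need not be tropically convex.

\begin{lemma}\label{lem:box}
One can compute in polynomial time an integer $B\ge1$ such that the instance
is satisfiable if and only if $K_1\cap\dots\cap K_m\ne\emptyset$.
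\end{lemma}

\begin{proof}
The \emph{if} direction holds for every $B$. Conversely, given a solution,
choose for each $j$ a cell of $R_j$ containing it. Maximize $t$ subject to
$t\le1$ and the inequalities of the chosen cells, with each strict
$a^\top x<b$ replaced by $a^\top x+t\le b$. The optimum is positive. The size
of this program is at most $q(s)$ for a fixed polynomial $q$, whichever cells
were chosen. Put $B=2^{p(q(s))}$. By Fact~\ref{fact:lp}(2) there is an
optimal solution with $t\ge1/B$ and $x\in[-B,B]^n$, and this $x$ lies in
every~$K_j$.
\end{proof}

From now on, $B$ is this integer.

\begin{definition}
The \emph{$i$-th sector} at $y\in\Q^n$ is
\[
  S_i(y)=\bigl\{x\in\Q^n \bigm| x_k-y_k\le x_i-y_i\text{ for all }k\bigr\}.
\]
The index $i$ is \emph{blocked at $y$} if $S_i(y)\cap K_j=\emptyset$ for some
$j$. A point at which all $n$ indices are blocked is a \emph{refutation}.
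\end{definition}

\begin{example}
Take the constraints $x_1<x_2$ and $x_2\le x_1$, and let $d=y_1-y_2$. The
sectors at $y$ are given by $x_1-x_2\ge d$ and $x_1-x_2\le d$. If
$-1/B<d<0$, the first misses $K_1$ and the second misses $K_2$, so $y$ is a
refutation. With $R_1,R_2$ in place of $K_1,K_2$, no value of $d$ would work.
\end{example}

The next lemma is the only place where tropical convexity is used. We write
$e_i$ for the $i$-th unit vector.

\begin{lemma}\label{lem:gap}
One can compute in polynomial time a number $\delta=1/N$, with $N$ a positive
integer, that has the following property. If there is a $y\in\Q^n$ such that
no index $i$ is blocked at its point $y-\delta e_i$, then the instance is
satisfiable.
\end{lemma}

\begin{proof}
For each pair $i,j$, let $P_{ij}$ be one of the polytopes that make up $K_j$.
Consider the following program in the unknowns $t\in\Q$ and
$z,u^{ij}\in\Q^n$:
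\begin{equation}\label{eq:lp}
\begin{aligned}
  \text{minimize } t \quad\text{subject to}\quad
  &u^{ij}\in P_{ij} &&\text{for all } i,j,\\
  &u^{ij}_k-z_k\le u^{ij}_i-z_i+t &&\text{for all } i,j,k.
\end{aligned}
\end{equation}
The inequalities with $k=i$ say that $t\ge0$. Since $B$ has polynomially many
bits, the size of~\eqref{eq:lp} is at most $q'(s)$ for a fixed polynomial
$q'$, whichever polytopes were chosen. Put $N=2^{p(q'(s))+1}$. By
Fact~\ref{fact:lp}(2), if~\eqref{eq:lp} is feasible, then its optimum is
either $0$ or greater than~$\delta$.

Now let $y$ be as in the statement. For all $i,j$ pick a point
$u^{ij}\in S_i(y-\delta e_i)\cap K_j$, and choose $P_{ij}$ to contain it.
Together with $z=y$ and $t=\delta$, these points satisfy~\eqref{eq:lp}. Hence
the optimum is $0$. Let $z$ and $u^{ij}$ now denote a solution with $t=0$,
and set
\[
  v^{ij}=u^{ij}+(z_i-u^{ij}_i)\one .
\]
Then $v^{ij}\in R_j$, because it is a translate of $u^{ij}\in R_j$. Moreover
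$v^{ij}\le z$ by~\eqref{eq:lp}, with equality in coordinate $i$. Therefore
$z=\max(v^{1j},\dots,v^{nj})\in R_j$ for every~$j$.
\end{proof}

Let $M=2B+1$, and let $G$ be the finite grid $\{0,\delta,2\delta,\dots,M\}^n$.

\begin{lemma}\label{lem:grid}
If the instance is unsatisfiable, then $G$ contains a refutation.
\end{lemma}

\begin{proof}
Call $y\in G$ \emph{admissible} if every $i$ with $y_i<M$ is blocked at $y$.
The point $M\one$ is admissible. Let $y$ be an admissible point with the
least sum of coordinates.

Suppose that all coordinates of $y$ are positive. Fix $i$, and put
$y'=y-\delta e_i\in G$. For $k\ne i$ we have $y'\le y$ and $y'_k=y_k$, so
$S_k(y')\subseteq S_k(y)$. Hence every $k\ne i$ with $y'_k<M$ is still
blocked at $y'$. But $y'$ is not admissible, so $i$ is not blocked at $y'$.
As this holds for every $i$, the instance is satisfiable by
Lemma~\ref{lem:gap}, a contradiction.

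So $y_k=0$ for some $k$. If $y_i=M$, then every $x\in S_i(y)$ satisfies
$x_i-x_k\ge M>2B$. Thus $S_i(y)$ misses $K_1\subseteq[-B,B]^n$, and $i$ is
blocked at $y$. All other indices are blocked because $y$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csp}]
A certificate of satisfiability is a choice of one polytope from each $K_j$
such that the chosen polytopes have a common point. By Lemma~\ref{lem:box} it
exists exactly when the instance is satisfiable, and by Fact~\ref{fact:lp}(1)
it can be checked in polynomial time.

A certificate of unsatisfiability is a refutation $y\in G$. It has
polynomially many bits. To check it, one tests for each $i$ and each polytope
of each $K_j$ whether the polytope meets $S_i(y)$, which takes polynomial
time by Fact~\ref{fact:lp}(1). An unsatisfiable instance has such a
certificate by Lemma~\ref{lem:grid}. A satisfiable instance has none. Indeed,
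Lemma~\ref{lem:box} gives a point $x\in K_1\cap\dots\cap K_m$, and for any
$y$, an index $i$ maximizing $x_i-y_i$ satisfies $x\in S_i(y)$, so it is not
blocked at~$y$.
\end{proof}

\end{document}
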